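\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\C}{\mathrm{C}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A short proof of Nica's normality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nica proved that, over a commutative ring and for $n\geq 3$, the subgroup of $\SL_n$ generated by the elementary matrices with coefficients in an ideal is normalized by every matrix which is diagonal modulo that ideal. We give a short, self-contained proof. It adds only the commutator relations between elementary matrices to Suslin's argument for the unit ideal, and it yields a sharper statement.
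\end{abstract}

\maketitle

\section{Introduction}
Fix a commutative ring $A$ with identity, and an ideal $\pi$ of $A$. For $i\neq j$ and $a\in A$, we write $e_{ij}(a)$ for the elementary $n\times n$ matrix with $a$ in position $(i,j)$. Those with coefficients in $\pi$ generate the \textbf{true elementary subgroup}
\[
\F_n(\pi)=\la e_{ij}(a): a\in \pi,\ i\neq j\ra .
\]
When $\pi=A$ this is the elementary subgroup $\E_n(A)$, which Suslin \cite{Sus} showed to be normal in $\SL_n(A)$ for $n\geq 3$. Nica \cite[Thm.~2]{Nic} extended Suslin's theorem to all ideals, with $\SL_n(A)$ replaced by
\[
\Omega_n(\pi)=\{g\in \SL_n(A): g_{pq}\in \pi \textrm{ for all } p\neq q\}.
\]

\begin{thm}[Nica]\label{Nica}
For $n\geq 3$, $\F_n(\pi)$ is a normal subgroup of $\Omega_n(\pi)$.
\end{thm}

The first result of this kind, for $A=\Z$ and a smaller congruence subgroup, is due to Mennicke \cite{Men}. Nica's proof starts from Suslin's factorization of a conjugate of an elementary matrix, and isolates certain $2\times 2$ blocks in it. Blocks with parameter in $\pi^2$ are treated first, in the course of proving a theorem of Tits \cite{Tits}. The remaining blocks are then brought to that form by a sequence of six row and column operations.

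Later work went through commutator formulas. Using the decomposition of unipotents \cite{SV}, Vavilov \cite{Vav} proved that $[\F_n(\pi),\GL_n(A,\rho)]=[\F_n(\pi),\F_n(\rho)]$, where $\GL_n(A,\rho)$ is the principal congruence subgroup defined by a second ideal $\rho$. Vavilov and Zhang \cite{VZ1} extended this to quasi-finite rings, by combining the birelative standard commutator formula with a generation theorem for mixed commutator subgroups. For $\rho=\pi$, these formulas give normality of $\F_n(\pi)$ in $\GL_n(A,\pi)$. The group $\Omega_n(\pi)$ is not contained in the latter in general, even up to diagonal matrices, since units of $A/\pi$ need not lift to $A$.

Our proof needs no $2\times 2$ blocks, no row or column reduction, and neither Tits' theorem nor a formula for commutator subgroups. The idea is to aim at a smaller group. For an index $i$, define the \textbf{cross subgroup} by keeping only the generators in the $i$-th row and the $i$-th column:
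\[
\C_i(\pi)=\la e_{is}(a),\ e_{si}(a): a\in \pi,\ s\neq i\ra\subseteq \F_n(\pi).
\]

\begin{thm}\label{cross}
Let $n\geq 3$, and let $g\in \GL_n(A)$ satisfy $g_{si}\in\pi$ for all $s\neq i$. Then $g\,e_{ij}(a)\,g^{-1}\in \C_i(\pi)$ for all $j\neq i$ and $a\in \pi$.
\end{thm}

Theorem~\ref{Nica} follows at once. Here is why the smaller group is the easier target. In Suslin's factorization, the only elementary factors whose coefficients may escape $\pi$ are those with coefficient $\pm g_{ii}$. They need not normalize $\F_n(\pi)$. But they lie off the $i$-th row and column, so they do normalize $\C_i(\pi)$.

The ingredients are classical. The factorization is Suslin's, and we reprove it below. The cross subgroup is generated by two opposite unipotent radicals of level $\pi$. Such groups appear in \cite[\S3]{VZ1}, following work of Stepanov \cite{Ste}, and it is standard that they are normalized by the Levi subgroup; see \cite[\S5]{VZ2}. What we contribute is the observation that Suslin's factorization, unchanged, already lands in a cross subgroup.

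\section{Suslin's factorization and the proofs}
From now on $n\geq 3$. We write $e^k$ for the basic columns, $e_k$ for the basic rows, and $[x,y]=xyx^{-1}y^{-1}$.

Let $g\in \GL_n(A)$, $a\in A$, and $i\neq j$. Denote by $v$ the $i$-th column of $g$, and by $u$ and $w$ the $i$-th and $j$-th rows of $g^{-1}$. Then $g\,e_{ij}(a)\,g^{-1}=1_n+a\,vw$. Since $uv=1$ and $wv=0$, we have
\[
w=(uv)w-(wv)u=\sum_{k\neq l}u_kw_l\, r_{kl}, \qquad r_{kl}:=v_ke_l-v_le_k .
\]
As $r_{kl}v=0$ for all $k\neq l$, the sum turns into a product:
\begin{equation}\label{product}
g\,e_{ij}(a)\,g^{-1}=\prod_{k\neq l}\big(1_n+au_kw_l\cdot v r_{kl}\big).
\end{equation}

Consider a factor $1_n+b\,vr$, where $b\in A$ and $r=r_{kl}$. Choose an index $m\neq k,l$, put $x=b(v-v_me^m)$, and set
\begin{align*}
P&=1_n+xe_m=\textstyle\prod_{s\neq m}e_{sm}(bv_s),\\
Q&=1_n+e^mr=e_{ml}(v_k)\,e_{mk}(v_l)^{-1},\\
R&=1_n+bv_m\,e^mr=e_{ml}(bv_kv_m)\,e_{mk}(-bv_lv_m).
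\end{align*}
We have $re^m=0$ and $rx=0$. Hence $PQP^{-1}=1_n+(Pe^m)(rP^{-1})=1_n+(e^m+x)r$. Multiplying on the right by $Q^{-1}=1_n-e^mr$ gives $1_n+xr$, and then multiplying by $R$ gives
\begin{equation}\label{commutator}
1_n+b\,vr=[P,Q]\,R .
\end{equation}
Formulas \eqref{product} and \eqref{commutator} make up \emph{Suslin's factorization}.

\subsection{Proof of Theorem~\ref{cross}}
Write $\C=\C_i(\pi)$. By hypothesis, $v_s\in\pi$ for all $s\neq i$. We claim that, for distinct indices $p,q,s$ and for $b\in \pi$,
\[
e_{pq}(bv_p) \textit{ belongs to } \C, \qquad\quad e_{pq}(v_s) \textit{ normalizes } \C .
\]
If $i\in\{p,q\}$, then $s\neq i$ and both matrices are among the generators of $\C$. If $i\notin\{p,q\}$, then $e_{pq}(bv_p)=[e_{pi}(v_p),e_{iq}(b)]\in \C$. Moreover, in this case $e_{pq}(t)$ normalizes $\C$ for every $t\in A$. Indeed, it commutes with all the generators except $e_{qi}(c)$ and $e_{ip}(c)$, where $c\in\pi$, and it conjugates these to $e_{pi}(tc)\,e_{qi}(c)$ and $e_{iq}(-tc)\,e_{ip}(c)$. The claim is proved.

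Now let $a\in\pi$, so that each factor in \eqref{product} has $b=au_kw_l\in\pi$. By the claim, $P$ and $R$ belong to $\C$, and $Q$ normalizes $\C$. By \eqref{commutator}, the factor equals $P\cdot QP^{-1}Q^{-1}\cdot R$, which lies in $\C$. \qed

\subsection{Proof of Theorem~\ref{Nica}}
The set $\Omega_n(\pi)$ is the preimage of the diagonal subgroup of $\SL_n(A/\pi)$, so it is a group, and it contains $\F_n(\pi)$. Any $g\in\Omega_n(\pi)$ satisfies the hypothesis of Theorem~\ref{cross} for every $i$. Thus $g$ conjugates each generator $e_{ij}(a)$ of $\F_n(\pi)$ into $\C_i(\pi)\subseteq\F_n(\pi)$. \qed

\section{Cross subgroups versus true elementary subgroups}
Theorem~\ref{cross} asks less of $g$ than Theorem~\ref{Nica} does, since only one column is constrained and the determinant is any unit. Its conclusion is also stronger, because $\C_i(\pi)\neq\F_n(\pi)$ whenever $\pi\neq\pi^2$. To see this, take distinct $p,q\neq i$. The map $h\mapsto h_{pq}$ mod $\pi^2$ is a homomorphism from $\F_n(\pi)$ onto $\pi/\pi^2$, and it vanishes on $\C_i(\pi)$.

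The cross subgroups satisfy a normality theorem of their own, in which diagonal matrices give way to block-diagonal ones.

\begin{cor}
For $n\geq 3$, $\C_i(\pi)$ is a normal subgroup of
\[
\{g\in\GL_n(A): g_{is},\,g_{si}\in\pi \textup{ for all } s\neq i\}.
\]
\end{cor}

\begin{proof}
The displayed set is the preimage of a block-diagonal subgroup of $\GL_n(A/\pi)$, so it is a group, and it contains $\C_i(\pi)$. By Theorem~\ref{cross}, its elements conjugate the generators $e_{ij}(a)$ into $\C_i(\pi)$. The inverse-transpose automorphism preserves both groups and sends $e_{ij}(a)$ to $e_{ji}(-a)$, so the same holds for the other generators.
\end{proof}

In proving Theorem~\ref{Nica}, we used the assumption $n\geq 3$ only to choose the index $m$. It cannot be dropped: $\F_2(N\Z)$ is not normal in $\Omega_2(N\Z)$ for $N\geq 4$, as shown in \cite[\S4]{Nic}.

\end{document}
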